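\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\WZ}{WZ}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

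\begin{document}
\title{A higher Birman--Krein formula and the Witten index of Euclidean Callias operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Witten index of Dirac--Schr\"odinger operators over $\R^d$, $d=2k+1\geq3$, whose potential is a family of self-adjoint operators that may have continuous spectrum through zero. For such non-Fredholm operators the index was known conditionally, in terms of a higher order spectral shift function, and explicitly for one model operator.

For a general scattering system without zero-energy resonances at infinity, we show that the index exists and is the integral of the odd Chern character of a zero-energy scattering matrix. Modulo integers it is the Wess--Zumino term of the scattering matrix on the sphere at infinity. This extends the Birman--Krein formula to all odd degrees. With at most $k$ open channels the index lies in $\frac1{k!}\Z$ and detects the homotopy group $\pi_{2k}(U(k))$.

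If there are resonances at infinity, the index still exists, provided the limiting potential is real analytic and the model operator has a threshold expansion. This covers massless Dirac operators in every dimension. For transversal families of zero modes we obtain a Chern--Weil formula. Finally we show that, unlike for $d=1$, the index may fail to exist on a set of energies of positive measure.
\end{abstract}

\section{Introduction}

The aim of this paper is to calculate the regularized index of a Callias operator whose potential has continuous spectrum at zero. We first recall what is known.

Let $d=2k+1$, let $(A(x))_{x\in\R^d}$ be self-adjoint operators in a separable Hilbert space $H$, and consider
\begin{align}
D=i\sum_{j=1}^dc^j\p_{x^j}+A(x)\quad\text{in }L^2(\R^d,\C^{2^k}\otimes H),
\end{align}
where $c^jc^l+c^lc^j=-2\delta_{jl}$ and $\tr(c^1\cdots c^d)=(2i)^k(-i)^d$. Suppose that $A$ is matrix-valued, asymptotically homogeneous of degree $0$, and uniformly invertible near infinity. C.~Callias \cite{Cal} proved that $D$ is then Fredholm, and that its index is the integral of
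\begin{align}
\ch_k(\Pi):=\frac1{k!}\Big(\frac i{2\pi}\Big)^k\Tr\Pi(\dd\Pi)^{2k}
\end{align}
over the sphere at infinity, $\Pi$ being the positive spectral projection of $A$ (see also \cite{BS}, \cite{GW}). Without invertibility one uses the partial, semi-group regularized \emph{Witten index} (\cite{GS}, \cite{F1}),
\begin{align}\label{eq:witten}
\ind_WD:=\lim_{t\to\infty}I(t),\qquad I(t):=\Tr_{L^2(\R^d,H)}\tr_{\C^{2^k}}\big(e^{-tD^*D}-e^{-tDD^*}\big).
\end{align}

For $d=1$ this limit is well understood. Under trace class conditions, $\ind_W(D-\mu)=\xi(\mu)$ at every Lebesgue point $\mu$ of the Krein spectral shift function $\xi$ of the endpoints $A(\pm\infty)$ (\cite{Pu}, \cite{GLMST}, \cite{CGPST}). The Birman--Krein formula \cite{BK} then expresses the index by the scattering matrix $S(\mu)$ of the endpoints:
\begin{align}\label{eq:BK}
e^{-2\pi i\ind_W(D-\mu)}=\det S(\mu)\quad\text{for a.e. }\mu\in\R.
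\end{align}
At a prescribed energy more work is needed. For massless Dirac operators $A(x)$ on $\R^n$, $n\geq2$, the existence of the resolvent regularized index at $\mu=0$ is the main result of the memoir \cite{CGLNSZ}.

For $d\geq3$ the theory is due to O.~F\"urst. He proved a formula for $I(t)$ in \cite{F1}, which J.~Kevo \cite{Kevo} has since carried over to hyperbolic space. In \cite{F3} he rewrote it as a functional equation between two spectral shift functions of order $d$. He deduced that the index exists if one of them is sufficiently differentiable and satisfies a Lebesgue point condition at zero. To our knowledge, the only model operator with continuous spectrum through zero for which the index has been calculated is $i\p_y$ on the line (\cite{F2}, \cite{F3}), and no analogue of \eqref{eq:BK} is known.

We consider potentials $A(x)=A_0+G^*J(x)G$, where $J(x)$ is bounded and self-adjoint with radial limits $J_\infty(\theta)$, $\theta\in\Sph^{d-1}$. We assume that the boundary value $T_+$ of $T(z)=G(A_0-z)^{-1}G^*$ at $z=0+i0$ exists, and put $Y=\Im T_+\geq0$. The rank of $Y$ is the \emph{number of open channels}. We call $J$ \emph{resonant} if $1+T_+J$ is not invertible. Otherwise
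\begin{align}\label{eq:S}
S_J:=1-2iY^{1/2}(1+JT_+)^{-1}JY^{1/2}
\end{align}
is the stationary form of the zero-energy scattering matrix of the pair $(A_0+G^*JG,A_0)$, see \cite{Yaf}. For a smooth family $S$ of invertible operators with $\dd S$ of trace class, consider the closed $d$-form
\begin{align}
\omega(S):=-\frac{k!}{d!}(2\pi i)^{-k-1}\Tr(S^{-1}\dd S)^d.
\end{align}
The \emph{Wess--Zumino term} $\WZ(S)\in\R/\Z$ of a unitary family on $\Sph^{d-1}$ is the integral of $\omega$ over an extension of the family to the closed unit ball $\Ball$. For $d=1$ it equals $-\frac1{2\pi i}\log\det(S(1)S(-1)^{-1})$. Our first main result is thus the higher dimensional form of \eqref{eq:BK}.

\begin{thm}[Theorem \ref{thm:main} and Corollary \ref{cor:frac}]
Assume Hypotheses \ref{hyp:lap} and \ref{hyp:callias}, and that no $J_\infty(\theta)$ is resonant. Then $\ind_WD$ exists, and
\begin{align}
\ind_WD\equiv\WZ(S_{J_\infty})\pmod\Z.
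\end{align}
If no $J(x)$ is resonant either, then $\ind_WD=\int_{\R^d}\omega(S_J)$. If at most $k$ channels are open, then $k!\ind_WD$ is an integer, whose residue modulo $k!$ determines the class of $S_{J_\infty}$ in $\pi_{2k}(U(k))\cong\Z/k!\Z$.
\end{thm}

Absence of resonances at infinity takes the place of Callias' invertibility condition. Resonances at finite points are allowed, and Theorem \ref{thm:main} gives the exact value of the index in their presence as well. We also exhibit an operator of index $(-1)^k/k!$.

For $d\geq3$ the sphere at infinity has positive dimension, so resonances on it cannot in general be perturbed away. Our second main result, Theorem \ref{thm:exist}, shows that the index exists without any assumption on resonances, if $J_\infty$ is real analytic and $T(z)$ has a first order threshold expansion. Theorem \ref{thm:zero} evaluates the contribution of transversal zero modes. The consequences for massless Dirac operators are as follows.

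\begin{thm}[Theorem \ref{thm:dirac}]
Let $A(x)$ be the massless Dirac operator on $\R^n$ with a potential $V(x,\cdot)$ as in Definition \ref{def:dirac}. For $n=1$ the index exists and equals $\int_{\R^d}\omega(S_J)$. For every $n\geq2$ it exists whenever the radial limit of $V$ depends analytically on the direction. For $n\geq3$ and transversal families it is the integral of $\ch_k(\Pi)$, with $\Pi$ the projection onto $\ker A$, over the hypersurface on which this kernel is a line.
\end{thm}

Some condition on $T(z)$ beyond the existence of $T_+$ is necessary. In Theorem \ref{thm:counter} we construct a potential of rank two over $\R^3$, analytic at infinity, such that $\ind_W(D-\mu)$ does not exist for a set of $\mu$ of positive measure.

We work with \eqref{eq:witten} throughout. By \cite[Proposition 4.1]{F3} it agrees with the index defined there by spectral shift whenever the latter is defined. We do not prove differentiability of the higher order spectral shift functions.

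Let us outline the strategy and the ideas we borrow. In Chapter 2 we show that the integrand of F\"urst's trace formula tends to $\omega(S_J)$ away from resonances. The relation between such heat kernel forms and Cayley transforms is due to D.~Quillen \cite{Qui}. In degree one, the splitting of spectral shift into a scattering part and a resonance part was developed by N.~Azamov \cite{Aza}. In Chapter 3 we remove the resonances at finite points by attaching leads, a device used for topological insulators in \cite{ST}. That a Wess--Zumino term can detect an unstable homotopy group goes back to E.~Witten \cite{Wit}. In Chapter 4 we confine the singular behaviour at resonances to a bounded matrix function, and apply the finite volume principle of F.~R.~Harvey and H.~B.~Lawson \cite{HL} in an o-minimal form. Theorem \ref{thm:zero} has predecessors for isolated eigenvalues (\cite{Cib}, \cite{Wtm}), whereas our zero modes may be embedded in the continuous spectrum. Chapter 5 contains the examples.

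\section{Construction of the scattering form}

From now on $d=2k+1\geq3$. Let $H$ and $K$ be separable complex Hilbert spaces. We write $\Sch^p$ for the Schatten classes, $\|\cdot\|_p$ for their norms, and $B_{sa}(K)$ for the bounded self-adjoint operators with the operator norm. Products of operator-valued forms are exterior products.

\begin{hyp}\label{hyp:lap}
Let $A_0$ be self-adjoint in $H$, let $G:H\to K$ be bounded, and put $T(z):=G(A_0-z)^{-1}G^*$. Assume:
\begin{enumerate}[(i)]
\item $G(A_0-i)^{-N}\in\Sch^2$ for some integer $N\geq1$;
\item $\Tr\big(G\,1_{[-r,r]}(A_0)\,G^*\big)=O(r)$ as $r\searrow0$;
\item $T_+:=\lim_{r\searrow0}T(ir)$ exists in operator norm.
\end{enumerate}
\end{hyp}

If (i) holds, then (ii) and (iii) hold for $A_0-\mu$ for almost every $\mu$, by Lebesgue's differentiation theorem and \cite[\S6.1]{Yaf}. By interpolation (i) gives $G(A_0-i)^{-1}\in\Sch^{2N}$, so $T(z)$ and $T_+$ are compact.

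For $J\in B_{sa}(K)$ and $z\notin\R$ put $A_J:=A_0+G^*JG$, $R_J(z):=(A_J-z)^{-1}$, and
\begin{align*}
L(z)&:=R_0(z)G^*,& \Theta(z)&:=(1+JT(z))^{-1}J,\\
W(z)&:=T(z)-T(-z),& Y_J(z)&:=\tfrac1{2i}G\big(R_J(z)-R_J(-z)\big)G^*.
\end{align*}
The resolvent identity gives $GR_J(z)=(1+T(z)J)^{-1}GR_0(z)$ and
\begin{align}\label{eq:YJ}
2iY_J(z)=(1+T(z)J)^{-1}W(z)(1+JT(-z))^{-1}.
\end{align}
For a smooth family $J$ we have $\dd\Theta(z)=(1+JT(z))^{-1}\dd J\,(1+T(z)J)^{-1}$, and hence
\begin{align}\label{eq:dTheta}
(1+JT(-z))^{-1}\dd J\,(1+T(z)J)^{-1}=\big(1+\Theta(-z)W(z)\big)\dd\Theta(z).
\end{align}

All limits $z\to0$ are taken in the sector $\Sigma:=\{z\neq0:\frac\pi8\leq\arg z\leq\frac{7\pi}8\}$, and $r$ denotes $|z|$. We write $\asymp$ for two-sided bounds with uniform constants. Since $|\lambda-z|\asymp|\lambda-ir|$ for real $\lambda$,
\begin{align}\label{eq:L}
L(z)^*L(z)\asymp L(ir)^*L(ir)=r^{-1}\Im T(ir),\qquad z\in\pm\Sigma.
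\end{align}
So $T(z)-T(ir)=(z-ir)L(\bar z)^*L(ir)$ is bounded near $0$, and the same holds in slightly larger sectors. Vitali's theorem, applied to the dilates of $T$, shows that $T(z)\to T_+$ and $T(-z)\to T_-:=T_+^*$ in norm.

\begin{lem}\label{lem:HS}
Assume Hypothesis \ref{hyp:lap}(i), and let $t,b>0$. Then $Gh(A_0)e^{-tA_J^2}$ is bounded in $\Sch^2$, uniformly for $\|J\|\leq b$ and Borel functions $|h|\leq1$.
\end{lem}

\begin{proof}
Let $g(\lambda)$ be a polynomial times $e^{-t\lambda^2}$, and $g_l:=(\lambda-i)^lg$. Iterating the identity $1=R_0(i)(A_J-i)-R_0(i)G^*JG$ gives
\begin{align*}
Gh(A_0)g(A_J)=GR_0(i)^Nh(A_0)g_N(A_J)-\sum_{l=1}^NGR_0(i)^lh(A_0)G^*J\,Gg_{l-1}(A_J).
\end{align*}
Take $h=1$ first. By H\"older's inequality and induction on $j=1,\dots,N$, we have $Gg(A_J)\in\Sch^{2N/j}$ for all such $g$, with bounds uniform in $J$. The case $j=N$, inserted on the right, proves the claim for every $h$.
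\end{proof}

We now introduce the differential form which occurs in the trace formula. The standard simplex $\Delta_{q-1}\subset\R^q$ carries the Lebesgue measure of mass $1/(q-1)!$. Put
\begin{align*}
\kappa_d:=\frac{(2i)^kk!}{d!\,\pi^{k+1}}=-\frac{k!}{d!}(2\pi i)^{-k-1}(-2i)^d,\quad\text{so that}\quad\kappa_d\Gamma(\tfrac d2)=\frac2d(4\pi)^{-d/2}(2i)^k.
\end{align*}

\begin{defn}
For a smooth map $J$ from a manifold to $B_{sa}(K)$ and $t>0$ let
\begin{align}
\Omega_t(J):=\kappa_d\Gamma(\tfrac d2)\,t^{d/2}\int_{\Delta_{d-1}}\Tr\prod_{j=1}^{d}\big(\dd J\,Ge^{-ts_jA_J^2}G^*\big)\dd s.
\end{align}
\end{defn}

Some $s_j$ is at least $1/d$, and by Lemma \ref{lem:HS} the corresponding factor is of trace class. Therefore
\begin{align}\label{eq:apriori}
|\Omega_t(J)(\xi_1,\dots,\xi_d)|\leq C(t,b)\prod_j\|\p_{\xi_j}J\|\qquad\text{if }\|J\|\leq b.
\end{align}

To pass to resolvents, let $\mathcal C$ be the contour which comes in along $\arg\zeta=-\frac{3\pi}4$, follows the unit circle counterclockwise, and leaves along $\arg\zeta=\frac{3\pi}4$. For $f$ continuous on $\Sigma$ and bounded at infinity put
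\begin{align*}
\langle f\rangle_{t,q}:=\frac{\Gamma(q/2)}{2\pi i}\int_{\mathcal C}e^\zeta\zeta^{-q/2}f\big(i\sqrt{\zeta/t}\big)\dd\zeta.
\end{align*}
Hankel's formula says that $\langle1\rangle_{t,q}=1$. If $f$ is bounded and has a limit at $0$ along every ray, then $\langle f\rangle_{t,q}$ converges as $t\to\infty$, by dominated convergence. For bounded operators $b_j$ we have
\begin{align}\label{eq:contour}
\Gamma(\tfrac q2)\,t^{q/2}\int_{\Delta_{q-1}}\prod_{j=1}^q\big(b_jGe^{-ts_jA_J^2}G^*\big)\dd s=\Big\langle\prod_{j=1}^qb_jY_J\Big\rangle_{t,q}.
\end{align}
Indeed, the left side times $t^{q/2-1}/\Gamma(q/2)$ is a convolution with Laplace transform $\prod_jb_jG(A_J^2+w)^{-1}G^*$. Since $G(A_J^2+w)^{-1}G^*=w^{-1/2}Y_J(i\sqrt w)$, Laplace inversion along $t^{-1}\mathcal C$ gives \eqref{eq:contour}.

We shall also use the Cayley transform $U(z):=1+2zR_J(z)$. It satisfies $U(z)^{-1}=U(-z)$ and
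\begin{align}\label{eq:cayley}
U^{-1}\dd U=-2zR_J(-z)G^*\dd J\,GR_J(z),\qquad zGR_J(z)R_J(-z)G^*=iY_J(z).
\end{align}

\begin{lem}\label{lem:stokes}
Assume Hypothesis \ref{hyp:lap}(i). If $J$ is smooth on a compact oriented $(d+1)$-manifold with corners $X$, then $\int_{\p X}\Omega_t(J)=0$.
\end{lem}

\begin{proof}
Suppose first that $J=PJP$ for a constant orthogonal projection $P$ of finite rank. By \eqref{eq:cayley}, $\kappa_d\Tr(\dd J\,Y_J(z))^d=\omega(U(z))$. This form is closed, and $\Omega_t(J)=\langle\omega(U)\rangle_{t,d}$, so the claim is Stokes' theorem.

In general let $P_n\to1$ strongly and $J_n:=P_nJP_n$. As $GR_J(i)$ is compact, $A_{J_n}\to A_J$ in the norm resolvent sense at each point of $X$. For $s>0$ the operators $Ge^{-sA_{J_n}^2}G^*$ thus converge in norm. They are bounded in $\Sch^1$, so they converge in $\Sch^d$. Also $\dd J_n\to\dd J$ strongly. Hence the traces in $\Omega_t(J_n)$ converge in the interior of the simplex, and the bound leading to \eqref{eq:apriori} permits dominated convergence.
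\end{proof}

The principal result of this chapter identifies the large time limit of $\Omega_t$.

\begin{thm}\label{thm:limit}
Assume Hypothesis \ref{hyp:lap}. Then $Y\in\Sch^1$, and $S_J$ is unitary for non-resonant $J$. For every compact set $\mathcal K\subset B_{sa}(K)$ of non-resonant operators there are numbers $\epsilon_t$, tending to $0$ as $t\to\infty$, such that every smooth family $J$ with values in $\mathcal K$ satisfies
\begin{align*}
\big|\big(\Omega_t(J)-\omega(S_J)\big)(\xi_1,\dots,\xi_d)\big|\leq\epsilon_t\prod_j\|\p_{\xi_j}J\|.
\end{align*}
\end{thm}

\begin{proof}
All estimates and limits below are uniform on $\mathcal K$. By \eqref{eq:YJ}, $Y_J(z)$ is bounded on $\Sigma$ and converges in norm to $Y_J(0):=(1+T_+J)^{-1}Y(1+JT_-)^{-1}$. So \eqref{eq:contour} with $q=1$ gives
\begin{align}\label{eq:opnorm}
\|Ge^{-tA_J^2}G^*\|\leq Ct^{-1/2}\quad(t>0),\qquad\big\|\sqrt{\pi t}\,Ge^{-tA_J^2}G^*-Y_J(0)\big\|\xrightarrow{t\to\infty}0.
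\end{align}
We claim that also
\begin{align}\label{eq:trnorm}
\|Ge^{-tA_J^2}G^*\|_1=\|Ge^{-tA_J^2/2}\|_2^2\leq Ct^{-1/2}\qquad(t\geq1).
\end{align}
With $r=t^{-1/2}$ write
\[Ge^{-tA_J^2/2}=(1+T(ir)J)^{-1}\,GR_0(ir)e^{-A_J^2/4}\,\big[(A_J-ir)e^{(1/4-t/2)A_J^2}\big].\]
The first factor is bounded, and the bracket has norm $O(r)$. Hypothesis \ref{hyp:lap}(ii) gives $\|GR_0(ir)1_{|A_0|\leq1}\|_2^2=O(r^{-1})$, and Lemma \ref{lem:HS} gives $\|GR_0(ir)1_{|A_0|>1}e^{-A_J^2/4}\|_2=O(1)$. This proves \eqref{eq:trnorm}.

It follows that $Y_J(0)$ is bounded in $\Sch^1$. In particular $Y=Y_0(0)\in\Sch^1$. It also follows that the convergence in \eqref{eq:opnorm} holds in $\Sch^d$. For $t\geq d$, apply \eqref{eq:trnorm} to one factor of $\Omega_t$ with $s_j\geq1/d$, and \eqref{eq:opnorm} to the others. The integrand, including $t^{d/2}$, is then dominated by a multiple of $\prod_js_j^{-1/2}$, whose integral over $\Delta_{d-1}$ is $\pi^{d/2}/\Gamma(d/2)$. Thus $\Omega_t(J)\to\kappa_d\Tr(\dd J\,Y_J(0))^d$ in the asserted sense.

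Let $\Theta_\pm:=(1+JT_\pm)^{-1}J$. Then $\Theta_+^*=\Theta_-$ and $\Theta_--\Theta_+=2i\Theta_\mp Y\Theta_\pm$, so $S_J$ is unitary. The limit of \eqref{eq:dTheta} gives
\begin{align*}
S_J^*\dd S_J&=-2iY^{1/2}(1+2i\Theta_-Y)\dd\Theta_+Y^{1/2}\\
&=-2iY^{1/2}(1+JT_-)^{-1}\dd J\,(1+T_+J)^{-1}Y^{1/2}.
\end{align*}
By cyclicity of the trace, $\omega(S_J)=\kappa_d\Tr(\dd J\,Y_J(0))^d$.
\end{proof}

We end the chapter with a calculation which will be used twice.

\begin{lem}\label{lem:rankone}
Let $\Pi$ be a smooth family of orthogonal projections of rank one, and $u$ a smooth function without zeros. Then
\begin{align*}
\omega\big(1+(u-1)\Pi\big)=\vartheta\wedge\ch_k(\Pi),\qquad\vartheta:=-\frac1{2\pi i}\binom{2k}k^{-1}(2-u-u^{-1})^k\frac{\dd u}u.
\end{align*}
For $u=(\lambda+z)/(\lambda-z)$ with $\Im z>0$, the integral of $\vartheta$ over $\lambda\in\R$ is $1$.
\end{lem}

\begin{proof}
For $U=1+(u-1)\Pi$ we have $U^{-1}\dd U=u^{-1}\dd u\,\Pi+\beta$, where $\beta=(1-u^{-1})\Pi\,\dd\Pi+(u-1)(1-\Pi)\dd\Pi$ is off-diagonal and $\beta^2=(u-2+u^{-1})(\dd\Pi)^2$. Hence $\Tr(U^{-1}\dd U)^d=d\,u^{-1}\dd u\wedge\Tr\Pi\beta^{2k}$, which is the formula. The constant term of $(2-u-u^{-1})^k$ is $\binom{2k}k$, and the given curve $u$ has winding number $-1$.
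\end{proof}

\section{Scattering matrices adapted to Callias type operators}

We return to $D$. Let $\p_R$ be the radial derivative, and $\langle x\rangle:=(1+|x|^2)^{1/2}$.

\begin{hyp}\label{hyp:callias}
Assume Hypothesis \ref{hyp:lap}(i). Let $A=A_0+B$ with $B=G^*JG$ and $J\in C^\infty(\R^d,B_{sa}(K))$. Assume that there are $\epsilon>0$ and $\alpha\geq1$ with the following properties.
\begin{enumerate}[(i)]
\item $\|\nabla J\|=O(|x|^{-1})$ and $\|\p_RJ\|+\|\nabla^2J\|=O(|x|^{-1-\epsilon})$, and the limit $J_\infty(\theta):=\lim_{R\to\infty}J(R\theta)$ is smooth on $\Sph^{d-1}$.
\item Locally uniformly in $\beta\in\R$, the family $B_\beta:=\langle A_0\rangle^\beta B\langle A_0\rangle^{-\beta}$ extends to a bounded $C^1$ family of bounded operators with bounded gradient, and
\[\sup_x\Big(\langle x\rangle\|\nabla B_\beta\langle A_0\rangle^{-\alpha}\|_d+\langle x\rangle^{1+\epsilon}\|\p_RB_\beta\langle A_0\rangle^{-\alpha}\|_d\Big)<\infty.\]
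\end{enumerate}
\end{hyp}

These conditions imply \cite[Hypothesis 2.11]{F1}, which is restated as \cite[Hypothesis 3.2]{F3}. We need (ii) only to quote the next theorem. It is automatic if $A_0$ is bounded.

\begin{thm}[{F\"urst \cite[Theorem 6.5]{F1}}]\label{thm:furst}
Assume Hypothesis \ref{hyp:callias}, and let $\phi\in C_c^\infty(\R^d,\R)$ equal $1$ near $0$. For $t>0$ the partial trace in \eqref{eq:witten} is of trace class, and $I(t)=\int_{\R^d}\Omega_t((1-\phi)J)$.
\end{thm}

Here we have inserted $\dd A=G^*\dd J\,G$ into F\"urst's formula and moved $G^*$ under the trace.

\begin{lem}\label{lem:ball}
Assume Hypothesis \ref{hyp:callias}. For every smooth $\widehat J:\Ball\to B_{sa}(K)$ with boundary values $J_\infty$,
\[I(t)=\int_{\R^d}\Omega_t(J)=\int_\Ball\Omega_t(\widehat J).\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:stokes} to $(1-s)J(Rx)+s\widehat J(x)$ on $[0,1]\times\Ball$. By \eqref{eq:apriori} and Hypothesis \ref{hyp:callias}(i), the face $[0,1]\times\Sph^{d-1}$ contributes $O(\sup_\theta\|J(R\theta)-J_\infty(\theta)\|)=O(R^{-\epsilon})$. Letting $R\to\infty$ gives the second equality. The same argument applies to $(1-\phi)J$, so Theorem \ref{thm:furst} gives the first.
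\end{proof}

We use this freedom to remove resonances from the interior.

\begin{defn}
The \emph{system with $m$ leads} consists of the operator $A_0\oplus\lambda$ in $H\oplus L^2((-1,1),\frac{\dd\lambda}\pi;\C^m)$ and the map $G\oplus G_0$ into $K\oplus\C^m$, where $G_0f:=\int_{-1}^1f\frac{\dd\lambda}\pi$.
\end{defn}

This system inherits Hypothesis \ref{hyp:lap}, with $T_+\oplus i$ and $Y\oplus1$ in place of $T_+$ and $Y$.

The integral of $\omega$ over a map from $\Sph^d$ to $U(m)$ is an integer \cite{BS}. The same holds for maps to the unitaries in $1+\Sch^1$, since these can be deformed into some $U(m)$ \cite{Pal}. Hence $\WZ(S)\in\R/\Z$ does not depend on the extension, and we may extend $S\oplus1$ instead of $S$. Such extensions exist because $\pi_{2k}(U(m))=0$ for $m>k$.

\begin{thm}\label{thm:main}
Assume Hypotheses \ref{hyp:lap} and \ref{hyp:callias}, and that $J_\infty(\theta)$ is non-resonant for every $\theta$. Then for some $m$ the system with $m$ leads has a smooth, everywhere non-resonant family $J'$ on $\Ball$ with boundary values $J_\infty\oplus0$. The Witten index exists, and for every such family
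\begin{align}\label{eq:main}
\ind_WD=\int_\Ball\omega(S_{J'})\equiv\WZ(S_{J_\infty})\pmod\Z.
\end{align}
If moreover $J(x)$ is non-resonant for every $x\in\R^d$, then $\ind_WD=\int_{\R^d}\omega(S_J)$.
\end{thm}

\begin{proof}
We first note that
\begin{align}\label{eq:closed}
(1+T_+J)v=0\quad\Longrightarrow\quad YJv=0,
\end{align}
because $\langle YJv,Jv\rangle=\Im\langle T_+Jv,Jv\rangle=-\Im\langle v,Jv\rangle=0$.

Choose $\widehat J$ as in Lemma \ref{lem:ball}, and an orthogonal projection $P$ of finite rank $m$ with $\|(1-P)T_+\|\sup\|\widehat J\|<1$. Identify $\ran P$ with $\C^m$, let $\chi:=1-|x|^2$, and put
\[J'(v,w):=(\widehat Jv+\chi w,\ \chi Pv),\qquad(v,w)\in K\oplus\ran P.\]
On the boundary $J'=J_\infty\oplus0$ is non-resonant. At an interior point suppose that $(1+(T_+\oplus i)J')(v,w)=0$. By \eqref{eq:closed} for the system with leads, $Pv=0$. The second component of the equation then gives $w=0$, and the first gives $v=-(1-P)T_+\widehat Jv$. So $v=0$. As $T_+$ is compact, $J'$ is non-resonant.

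Now let $J'$ be any family as in the statement. It has the same boundary values as $\widehat J\oplus0$, and $\Omega_t(\widehat J\oplus0)=\Omega_t(\widehat J)$. Lemmas \ref{lem:ball} and \ref{lem:stokes}, the latter for the linear homotopy, give $I(t)=\int_\Ball\Omega_t(J')$. By Theorem \ref{thm:limit} this converges to $\int_\Ball\omega(S_{J'})$. On the boundary $S_{J'}=S_{J_\infty}\oplus1$, which proves \eqref{eq:main}.

For the last claim apply Theorem \ref{thm:limit} to the compact set $J(\R^d)\cup J_\infty(\Sph^{d-1})$, and note that $\|\p_RJ\|\|\nabla J\|^{d-1}$ is integrable.
\end{proof}

For $d=1$ a single open channel allows the index to vary continuously. In higher dimensions a small number of channels leads to fractional quantization instead.

\begin{cor}\label{cor:frac}
The Wess--Zumino term induces an isomorphism from $\pi_{2k}(U(k))$ onto $\frac1{k!}\Z/\Z$. Consequently, if $Y$ has rank at most $k$ in Theorem \ref{thm:main}, then $\ind_WD\in\frac1{k!}\Z$, and its class modulo $\Z$ corresponds to the homotopy class of $S_{J_\infty}:\Sph^{2k}\to U(\ran Y)\subseteq U(k)$. The value $(-1)^k/k!$ occurs. If $Y=0$, the index is an integer.
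\end{cor}

\begin{proof}
By the Amitsur--Levitzki identity, the $2k$-th power of a one-form with values in $k\times k$ matrices is zero. So $\omega$ vanishes on $U(k)$, and $\WZ$ is invariant under homotopies in $U(k)$. It is additive under connected sums, and hence is a homomorphism on $\pi_{2k}(U(k))$. This group is cyclic of order $k!$ \cite{Bott}. It remains to find an example with $k$ open channels and index $(-1)^k/k!$.

Attach $k$ leads to the system $H=K=\C$, $A_0=G=1$. Write $x=(a,b)\in\R\times\C^k=\R^d$, and let
\[J_\infty=\begin{pmatrix}a-1&b^*\\b&0\end{pmatrix}\text{ on }\Sph^{2k},\qquad J'=\begin{pmatrix}a-1&\beta^*\\\beta&0\end{pmatrix}\text{ on }\Ball,\]
where $\beta:=(b,\chi)\in\C^{k+1}$ and $\chi=1-|x|^2$. Thus $J'$ uses one more lead. Let $J$ be smooth and equal to $J_\infty(x/|x|)$ for $|x|\geq1$. The determinant of $1+(1\oplus i)J'$ is $a-i|\beta|^2$, which has no zero on $\Ball$. In the interior, \eqref{eq:S} gives
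\[S_{J'}=1+\frac{2i\beta\beta^*}{a-i|\beta|^2}=1+\Big(\frac{\lambda+i}{\lambda-i}-1\Big)\Pi,\qquad\lambda:=\frac a{|\beta|^2},\]
where $\Pi$ projects onto $\C\beta$. The map $x\mapsto(\lambda,b/\chi)$ from the open ball to $\R\times\C^k\subset\R\times\C P^k$ is proper. Its only zero is $x=0$, where the Jacobian is positive, so it has degree one. Lemma \ref{lem:rankone} gives $\ind_WD=\int_{\C P^k}\ch_k(\Pi)=(-1)^k/k!$.
\end{proof}

\begin{rem}
The bound on the rank is sharp. Take $k+1$ leads from the start, and $\beta=(b,c)$ with a constant $c>0$. The index is the integral of $\vartheta\wedge\ch_k$ over the image of $\Ball$ under $x\mapsto(\lambda,b/c)$. As $c$ varies, it takes every value strictly between $0$ and $(-1)^k/k!$.
\end{rem}

\section{Regularized index in the presence of resonances}

We now allow resonances at infinity. Then $Y_J(z)$ is unbounded as $z\to0$, and $\Omega_t$ may concentrate on the resonant set.

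The operator $(\dd J\,Y_J(z))^d$ need not be of trace class, so we compare $J$ with a non-resonant family $J^\flat$. Suppose that $J-J^\flat$ and its first derivatives have uniformly bounded rank. Then so does $R_J-R_{J^\flat}$, and \eqref{eq:contour} gives
\begin{align}\label{eq:E}
\Omega_t(J)=\Omega_t(J^\flat)+\langle E\rangle_{t,d},\qquad E(z):=\kappa_d\Tr\big[(\dd J\,Y_J(z))^d-(\dd J^\flat\,Y_{J^\flat}(z))^d\big].
\end{align}
The form $E(z)$ is bounded outside any neighbourhood of $z=0$. We may permute the factors of both terms cyclically in the same way, because $\Tr(ab-a'b')=\Tr(ba-b'a')$ if $a-a'$ and $b-b'$ have finite rank.

\begin{hyp}\label{hyp:threshold}
Assume Hypothesis \ref{hyp:lap}, that $Y$ has finite rank, and that in operator norm
\[T(z)=T_++\tau(z)+zQ+o(|z|),\qquad\Sigma\ni z\to0.\]
Here $Q$ is bounded and $\tau=\sum_jf_jF_j$ is a finite sum. The operators $F_j$ have finite rank, and each $f_j$ is a rational function of $\log z$ and of finitely many real powers of $z$, without poles for small $z\in\Sigma$.
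\end{hyp}

This is a condition on the model operator alone. It says nothing about the resonances of the family.

We call a function \emph{definable} if it is definable in the structure $\R_{\mathrm{an},\exp}$. This class contains the semi-algebraic functions, $\exp$, $\log$, and the restrictions of real analytic functions to compact cubes, and it is closed under composition. In particular $\tau$ is definable. The structure is o-minimal \cite{DM}. We use only the consequence that the number of connected components is uniformly bounded in a definable family of sets \cite[Chapter 3]{vdD}.

Let $y_p=(y_{p,1},\dots,y_{p,q})$ be a definable family of $C^1$ maps on an open subset of $\R^q$. Points with non-zero Jacobian are isolated in their fibres. Hence the area formula gives a constant $C$ such that
\begin{align}\label{eq:area}
\int_O|\dd y_{p,1}\wedge\dots\wedge\dd y_{p,q}|\leq C\operatorname{vol}y_p(O)
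\end{align}
for all parameters $p$ and all open subsets $O$ of the domain.

\begin{defn}
Let $X=[0,1]^d$. A real function of $x\in X$ and small $z\in\Sigma$ is \emph{basic} if it is bounded, smooth and definable. An operator-valued function $f(z,x)$, continuous in $x$, is \emph{tame} if for every $\delta>0$ there are finitely many basic functions $y_j$ and constant bounded operators $K_j$ with
\[\limsup_{z\to0}\sup_{x\in X}\Big\|f-\sum_jy_jK_j\Big\|\leq\delta.\]
\end{defn}

Tame functions form a $*$-algebra which is invariant under $z\mapsto-\bar z$. By the Weierstrass theorem it contains every function which converges, uniformly in $x$, to a norm continuous function of $x$.

\begin{lem}\label{lem:tame}
\begin{enumerate}[(a)]
\item If $f$ is tame and has uniformly bounded rank, then $\Tr f$ is tame.
\item Let $f$ be scalar and tame, and let $y_1,\dots,y_d$ be basic. Then the form $f\,\dd y_1\wedge\dots\wedge\dd y_d$ on $X$ is bounded in $L^1$ for small $z$, and its integral converges as $z\to0$ along each ray.
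\end{enumerate}
\end{lem}

\begin{proof}
(a) Let the rank be at most $m$, and let $\delta>0$. A sum $\sum y_jK_j$ has totally bounded range. So for small $z$ all values of $f$ lie within $\delta$ of finitely many of them. Let $P$ project onto the span of the ranges of these finitely many values. Then $|\Tr f-\Tr Pf|\leq m\delta$, and $\Tr Pf$ is tame.

(b) The bound follows from \eqref{eq:area}. By this bound we may assume that $f=y_0$ is basic. Fix a ray, and regard $\eta:=y_0\,\dd y_1\wedge\dots\wedge\dd y_d$ as a form on $(0,r_0]\times X$. By \eqref{eq:area}, $\dd\eta$ is absolutely integrable on $(0,r_0]\times X$, and $\eta$ is absolutely integrable on $(0,r_0]\times\p X$. Stokes' theorem on $[r,r_0]\times X$ shows that $\int_{\{r\}\times X}\eta$ converges as $r\searrow0$.
\end{proof}

We come to the second main result.

\begin{thm}\label{thm:exist}
Assume Hypotheses \ref{hyp:callias} and \ref{hyp:threshold}, and that $J_\infty$ is real analytic. Then $\ind_WD$ exists.

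More precisely, for the family $sJ_\infty(\theta)$ on $[0,1]\times\Sph^{d-1}$ the forms $\Omega_t$ converge weakly to a finite measure of total mass $\ind_WD$. On the non-resonant set this measure is $\omega(S_{sJ_\infty})$, which is therefore absolutely integrable.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:ball} with $\widehat J(x)=\chi(|x|)J_\infty(x/|x|)$, where $\chi$ vanishes near $0$ and increases to $\chi(1)=1$. It shows that $I(t)$ is the integral of $\Omega_t(sJ_\infty)$ over $[0,1]\times\Sph^{d-1}$. This manifold is tiled by finitely many analytically parametrized cubes. So let $J$ be real analytic near $X=[0,1]^d$. We shall show that $\Omega_t(J)$ is bounded in $L^1(X)$ for large $t$ and converges weakly. The remaining claims then follow from Theorem \ref{thm:limit}.

Choose an orthogonal projection $P$ of finite rank with
\[PYP=Y,\qquad PF_jP=F_j,\qquad\|T_+-PT_+P\|\sup\|J\|<\tfrac12.\]
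Put $P^\perp:=1-P$ and $J^\flat:=P^\perp JP^\perp$. This family is non-resonant, because $1+P^\perp T_+P^\perp J$ is invertible. By \eqref{eq:E}, Theorem \ref{thm:limit} and Lemma \ref{lem:tame}(b), it suffices to prove:
\begin{align}\label{eq:goal}
E\text{ is a finite sum of forms }f\,\dd y_1\wedge\dots\wedge\dd y_d\text{ with }f\text{ tame and }y_j\text{ basic}.
\end{align}
A continuous test function can be absorbed into $f$.

\emph{Step 1: rescaling.} Write $T(z)=\sigma(z)+T'(z)+r\varepsilon(z)$, where
\[\sigma:=PT_+P+\tau,\qquad T':=T_+-PT_+P+zQ,\qquad\|\varepsilon(z)\|\to0.\]
Then $\sigma=P\sigma P$ is bounded and $T'(0)$ is self-adjoint. Define
\[\Lambda:=\big(1+(r^{-1}\Im\sigma(ir))^2\big)^{1/4}.\]
This operator is smooth and definable in $r$, and independent of $x$. It commutes with $P$, equals $1$ on $\ran P^\perp$, and satisfies $1\leq\Lambda\leq Cr^{-1/2}$. The operator $r^{-1}\Im\sigma(ir)$ differs by $O(1)$ from $r^{-1}\Im T(ir)\geq0$. So \eqref{eq:L} gives
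\begin{align}\label{eq:weight}
\|\Lambda v\|\asymp\|v\|+\|L(z)v\|,\qquad z\in\pm\Sigma.
\end{align}
We claim that
\[\widehat W:=r^{-1}\Lambda^{-1}W\Lambda^{-1}\qquad\text{and}\qquad\widehat\Theta:=r\Lambda\Theta\Lambda\]
are bounded. For $\widehat W$ this follows from \eqref{eq:weight} and $W=2zL(\bar z)^*L(-z)$. For $\widehat\Theta$ it follows from \eqref{eq:weight}, since by self-adjointness of $A_0$ and $A_J$ the four operators
\begin{align*}
\Theta&=J-JGR_JG^*J,& L(z)\Theta&=R_JG^*J,\\
\Theta L(\bar z)^*&=JGR_J,& L(z)\Theta L(\bar z)^*&=R_0-R_J
\end{align*}
have norm $O(r^{-1})$. Moreover
\[\widehat W=r^{-1}\Lambda^{-1}\big(\sigma(z)-\sigma(-\bar z)^*\big)\Lambda^{-1}+\tfrac zr\Lambda^{-1}(Q+Q^*)\Lambda^{-1}+o(1).\]
The second term is tame. The first is a smooth definable matrix on $\ran P$, and it is bounded because all other terms are. So $\widehat W$ is tame.

\emph{Step 2: removal of the error term.} Let $\widehat\varepsilon:=\Lambda^{-1}\varepsilon\Lambda^{-1}=o(1)$. For small $z$ the operator $1+J(\sigma+T')=(1+JT)(1-r\Theta\varepsilon)$ is invertible. Put $\Theta^\circ:=(1+J(\sigma+T'))^{-1}J$. Then $\widehat\Theta^\circ:=r\Lambda\Theta^\circ\Lambda=(1-\widehat\Theta\widehat\varepsilon)^{-1}\widehat\Theta$ is bounded. As $\widehat\varepsilon$ is independent of $x$,
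\begin{align}\label{eq:error}
\widehat\Theta=(1+\widehat\Theta^\circ\widehat\varepsilon)^{-1}\widehat\Theta^\circ,\qquad\dd\widehat\Theta=(1+\widehat\Theta^\circ\widehat\varepsilon)^{-1}\,\dd\widehat\Theta^\circ\,(1+\widehat\varepsilon\widehat\Theta^\circ)^{-1}.
\end{align}

\emph{Step 3: reduction to a matrix.} By the choice of $P$, the operator $\Theta':=(1+JT')^{-1}J$ is real analytic in $(z,x)$ near $\{0\}\times X$. The operator $1+\Theta'\sigma$ is invertible, and
\[\Theta^\circ=\Theta'-\Theta'\sigma\Theta^\circ=\Theta'-\Theta^\circ\sigma\Theta'.\]
In particular $P\Theta^\circ P=(1+P\Theta'\sigma)^{-1}P\Theta'P$. Thus the bounded matrix $h:=P\widehat\Theta^\circ P$ is smooth and definable, and the real and imaginary parts $h_j$ of its entries are basic. The same two identities determine the other three blocks of $\Theta^\circ$:
\[\Theta^\circ=(P-P^\perp\Theta'\sigma)\,P\Theta^\circ P\,(P-\sigma\Theta'P^\perp)+\big[\Theta'-P\Theta'P-P^\perp\Theta'\sigma\Theta'P^\perp\big].\]
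The compression of the bracket to $\ran P$ vanishes. Therefore
\[\widehat\Theta^\circ=(P-P^\perp\Theta'\sigma\Lambda^{-1})\,h\,(P-\Lambda^{-1}\sigma\Theta'P^\perp)+\rho,\]
where $\rho=O(r\|\Lambda\|)=O(r^{1/2})$ in $C^1(X)$. The two factors next to $h$ have bounded rank, and they and their $x$-derivatives are tame.

\emph{Step 4: conclusion.} By Step 3 and \eqref{eq:error}, both $\widehat\Theta(z)$ and $\widehat\Theta(-z)=\widehat\Theta(-\bar z)^*$ are tame, and
\[\Xi:=\widehat W\big(1+\widehat\Theta(-z)\widehat W\big)\dd\widehat\Theta(z)=\sum_ja_j\,\dd h_j+\sum_lb_l\,\dd x^l\]
with tame $a_j,b_l$, the $a_j$ having bounded rank. All of this applies to $J^\flat$ with the same $P$ and $\Lambda$, and yields $\Xi^\flat$ and $h^\flat$. By \eqref{eq:YJ}, \eqref{eq:dTheta} and cyclicity,
\[E=\kappa_d(2i)^{-d}\Tr\big[\Xi^d-(\Xi^\flat)^d\big].\]
Expand the bracket in the differentials $\dd h_j$, $\dd h_j^\flat$ and $\dd x^l$. All coefficients are tame. Those of monomials containing some $\dd h_j$ or $\dd h^\flat_j$ have bounded rank. The only other monomial is $\dd x^1\wedge\dots\wedge\dd x^d$, and its coefficient has bounded rank because the whole bracket has. Lemma \ref{lem:tame}(a) now gives \eqref{eq:goal}.
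\end{proof}

We next evaluate the mass on the resonant set when the resonances are eigenvalues which cross zero transversally. No analyticity is required for this.

\begin{defn}
Let $J:\Ball\to B_{sa}(K)$ be smooth, and let $\Pi(x)$ be the projection onto $\ker A_{J(x)}$. We call $J$ \emph{transversal} if for every $x$ the map $\xi\mapsto\Pi G^*(\p_\xi J)G\Pi$ sends $T_x\Ball$ onto the Hermitian operators on this kernel, and if for $x\in\p\Ball$ its restriction to $T_x\p\Ball$ does so too. We put $Z_m:=\{x:\dim\ker A_{J(x)}=m\}$.
\end{defn}

\begin{thm}\label{thm:zero}
Assume Hypotheses \ref{hyp:lap} and \ref{hyp:callias}. Suppose that $A_0$ is injective, and that $L:=A_0^{-1}G^*$ is everywhere defined and compact. If $J_\infty$ has a transversal extension to $\Ball$, then $\ind_WD$ exists, and for this extension
\begin{align}\label{eq:zero}
\ind_WD=\frac1{k!}\Big(\frac i{2\pi}\Big)^k\int_{Z_1}\Tr\Pi(\dd\Pi)^{2k}.
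\end{align}
The integral converges absolutely. The hypersurface $Z_1$ is oriented so that the conormal $\Tr(\Pi\,\dd A)$, followed by its orientation, gives the orientation of $\R^d$.
\end{thm}

\begin{proof}
Write $J$ for the extension. As $z\to0$ in $\pm\Sigma$, we have $zR_0(z)\to0$ strongly. Hence $L(z)=(1+zR_0(z))L\to L$ in norm, $T_+=GL=T_-$, and $Y=0$. The map $\psi\mapsto G\psi$ is a bijection from $\ker A_J$ onto $\ker(1+T_+J)$, with inverse $v\mapsto-LJv$.

By Theorem \ref{thm:limit}, $\Omega_t(J)\to0$ locally uniformly on $Z_0$. We shall show that $\Omega_t(J)$ is bounded in $L^1$ near each point of $Z_m$, $m\geq1$. We shall also show that every weak limit point $\mathfrak m$ restricts to $\ch_k(\Pi)$ on $Z_1$, and to zero on $Z_m$ for $m\geq2$. Together with Lemma \ref{lem:ball}, this proves the theorem.

\emph{Step 1: local coordinates.} Fix $x_0\in Z_m$. Let $\iota$ be an isometry of $\C^m$ onto $\ker(1+T_+J(x_0))$, and put $J^\flat:=J+\iota\iota^*$. If $(1+T_+J^\flat(x_0))w=0$, then pairing with $J(x_0)v$ for $v\in\ran\iota$ gives $\iota^*w=0$. The equation then says $w\in\ran\iota$, so $w=0$. Thus $J^\flat$ is non-resonant on a neighbourhood of $x_0$, and $\Omega_t(J^\flat)\to0$ there.

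The maps $\varphi(z):=R_{J^\flat}(z)G^*\iota=L(z)(1+J^\flat T(z))^{-1}\iota$ converge in $C^1$ to a smooth map $\varphi_0$ with $A_{J^\flat}\varphi_0=G^*\iota$. The resolvent identity gives
\begin{align*}
R_J(z)&=R_{J^\flat}(z)+\varphi(z)M(z)^{-1}\varphi(\bar z)^*,\\
M(z)&:=1-\iota^*G\varphi(z)=M_0-z\varphi_0^*\varphi(z),
\end{align*}
where $M_0:=1-\iota^*G\varphi_0$ is Hermitian. Since $A_{J^\flat}$ is injective, $\ker A_J=\varphi_0\ker M_0$. So $M_0(x_0)=0$, and $\varphi_0$ is injective near $x_0$. Put
\[\Psi:=\varphi_0|\varphi_0|^{-1},\qquad\Phi:=|\varphi_0|^{-1}M_0|\varphi_0|^{-1}.\]
From $\dd M_0=\varphi_0^*G^*\dd J\,G\varphi_0$ we get $\dd\Phi=\Psi^*\dd A\,\Psi$ at $x_0$. By transversality, the $m^2$ real entries of $\Phi$ extend to local coordinates $(\Phi,x')$, in which a boundary, if present, is given by a condition on $x'$ alone. Locally $Z_m=\{\Phi=0\}$, and $\Pi=\Psi\Psi^*$ on this set.

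\emph{Step 2: the local model.} Let $u:=(\Phi+z)(\Phi-z)^{-1}$. Both $u$ and $u^{-1}$ are bounded and semi-algebraic in $(z,\Phi)$. By Step 1, the Cayley transforms $U$ and $U^\flat$ of $A_J$ and $A_{J^\flat}$ satisfy
\[U=U^\flat+\Psi_z\big(1-\tfrac12(u-1)e_z\big)^{-1}(u-1)\Psi_{\bar z}^*,\]
where $\Psi_z:=\varphi(z)|\varphi_0|^{-1}\to\Psi$ and $e_z:=\Psi^*\Psi_z-1\to0$ in $C^1$. Replacing $z$ by $-z$ gives the corresponding formula for $U^{-1}$. Moreover $\dd U^\flat=O(r)$ in norm. Since $R_{J^\flat}-R_0$ is bounded, $(U^\flat)^{-1}\to1$ strongly, uniformly in $x$.

Put $U^\circ:=1+\Psi(u-1)\Psi^*$, and expand in the differentials of the coordinates and of the entries of $u$. The coefficients of $\dd U^\circ$ lie in a compact set of operators of bounded rank. Hence the coefficients of $U^{-1}\dd U$ and of $(U^\circ)^{-1}\dd U^\circ$ differ by $o(1)$ in norm. As in Step 4 of the previous proof, all coefficients of $(U^{-1}\dd U)^d-((U^\flat)^{-1}\dd U^\flat)^d$ have bounded rank, so we may take traces. By \eqref{eq:cayley} and \eqref{eq:area}, $\omega(U^\circ)$ is bounded in $L^1$, and
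\[E=\omega(U^\circ)+o(1)\quad\text{in }L^1.\]
With \eqref{eq:E} this gives the $L^1$ bound for $\Omega_t(J)$.

\emph{Step 3: the mass on $Z_m$.} Test $\omega(U^\circ)$ against $f(x')\chi(\Phi/\delta)$, where $f,\chi$ are continuous with compact support and $\chi(0)=1$. Each non-zero monomial contains all the $\dd x'$ and $m^2$ further factors. Those in which a factor $\dd\Phi$ arises from differentiating $\Psi$ contribute $O(\delta)$, uniformly in $z$, by \eqref{eq:area}.

In the other monomials substitute $\Phi=r\Phi'$ and $v=(\Phi'+i)(\Phi'-i)^{-1}\in U(m)$. Along a fixed ray $u=g(v)$, where $g$ is a M\"obius function independent of $r$. It has no zero or pole on the unit circle, and winding number $1$. By dominated convergence these monomials contribute $\int_{Z_m}f\varrho_m(g)$ in the limit $r\searrow0$, where
\[\varrho_m(g):=\int_{v\in U(m)}\omega\big(1+\Psi(g(v)-1)\Psi^*\big)\]
is a fibre integral over $Z_m$. For $m=1$ it equals $\ch_k(\Pi)$, by Lemma \ref{lem:rankone}.

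We claim that it vanishes for $m\geq2$. Its value at a point involves only $\Psi$ and $\dd\Psi$ at that point, so we may assume that $H$ is finite dimensional. Then $\varrho_m(g)$ is pulled back by $\Pi$ from a unitarily invariant form on the Grassmannian of $m$-planes, obtained by integrating over the unitary groups of the planes. An exact invariant form on a Grassmannian is zero. The cohomology class of $\omega$ is invariant under homotopies and additive under products. Hence $\varrho_m(g)=\varrho_m(v)$ and $\varrho_m(v^2)=2\varrho_m(v)$. On the other hand the squaring map of $U(m)$ has degree $2^m$, so $\varrho_m(v^2)=2^m\varrho_m(v)$. This proves the claim.

The limits are thus the same along all rays. Applying $\langle\cdot\rangle_{t,d}$, we obtain
\[\int f(x')\chi(\Phi/\delta)\,\dd\mathfrak m=\int_{Z_m}f\varrho_m(v)+O(\delta).\]
Letting $\delta\searrow0$ identifies $\mathfrak m$ on $Z_m$.
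\end{proof}

If there are no zero modes at infinity, \eqref{eq:zero} is an integer by Corollary \ref{cor:frac}. Otherwise $Z_1$ has a boundary on the sphere at infinity. For $d=3$ the sets $Z_m$, $m\geq2$, are empty, and $e^{2\pi i\ind_WD}$ is the holonomy of the line bundle of zero modes along the curve $\p Z_1$.

\section{Examples and comparison with one dimension}

Our first example extends the operators of \cite{F2}, where $n=1$, and of \cite{CGLNSZ}, where $d=1$.

\begin{defn}\label{def:dirac}
Let $n\geq1$, and let $\gamma_1,\dots,\gamma_n$ be anti-commuting Hermitian $\ell\times\ell$ matrices with square $1$. Let $A_0:=-i\sum_j\gamma_j\p_{y^j}$ in $H=K=L^2(\R^n,\C^\ell)$. Let $V$ be a smooth Hermitian matrix function on $\R^d\times\R^n$ with $V(x,y)=V(x/|x|,y)$ for $|x|\geq1$. Assume that, for some $s>n/2$, $V$ and each of its derivatives is $O(\langle y\rangle^{-2s})$ uniformly in $x$. The \emph{massless $(d+n)$-Dirac--Schr\"odinger operator} $D_V$ is the operator $D$ with $A(x)=A_0+V(x,\cdot)$. We put $G:=\langle y\rangle^{-s}$ and $J(x):=\langle y\rangle^{2s}V(x,\cdot)$.
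\end{defn}

\begin{thm}\label{thm:dirac}
Let $d\geq3$ be odd.
\begin{enumerate}[(a)]
\item If $n=1$, there are no resonances, and $\ind_WD_V=\int_{\R^d}\omega(S_J)$.
\item If $n\geq2$ and no $J_\infty(\theta)$ is resonant, then $\ind_WD_V$ exists and is the integer given by \eqref{eq:main}.
\item If $n\geq2$ and $J_\infty:\Sph^{d-1}\to L^\infty(\R^n,\C^{\ell\times\ell})$ is real analytic, then $\ind_WD_V$ exists, whatever zero modes and resonances occur.
\item If $n\geq3$ and $J|_\Ball$ is transversal, then $\ind_WD_V$ exists and is given by \eqref{eq:zero}.
\end{enumerate}
\end{thm}

\begin{proof}
An operator $f(y)g(-i\nabla)$ has Hilbert--Schmidt norm $C\|f\|_{L^2}\|g\|_{L^2}$. This gives Hypothesis \ref{hyp:lap}(i) with $N=n$, and (ii) with the bound $Cr^n$. Hypothesis \ref{hyp:callias}(i) is clear. Part (ii), with $\alpha=n$, follows from the Leibniz rule for even integers $\beta\geq0$, and then for all $\beta$ by taking adjoints and interpolating. It remains to study $T(z)$.

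Let $n\geq3$. Then $|p|^{-1}$ is locally square integrable, so $L=A_0^{-1}G$ is a norm limit of Hilbert--Schmidt operators. Since $A_0R_0(z)\to1$ strongly,
\[T(z)=GL+zL^*A_0R_0(z)L=GL+zL^*L+o(|z|).\]
So $Y=0$, and Hypothesis \ref{hyp:threshold} and the assumptions on $A_0$ in Theorem \ref{thm:zero} hold.

Let $n=2$. For unit vectors $v,w$ put $F:=\widehat{Gv}\,\widehat{Gw}{}^*$, so that
\[\langle T(z)v,w\rangle=\int\tr\big((\gamma\cdot p-z)^{-1}F(p)\big)\dd p.\]
We have $\|F\|_{L^1}\leq1$. Since $s>1$, also $|F(p)-F(0)|\leq C|p|^\delta$ for some $\delta>0$, uniformly in $v,w$. For the part $F-F(0)1_{|p|\leq1}$ we use
\[(\gamma\cdot p-z)^{-1}=(\gamma\cdot p)^{-1}+z|p|^{-2}+z^2|p|^{-2}(\gamma\cdot p-z)^{-1}.\]
The first term gives a bounded Hermitian form, and the second gives $z$ times a bounded form. The third is $O\big(r^2|p|^{-2}(|p|+r)^{-1}\big)$, so it contributes $o(r)$ uniformly. Because $\gamma\cdot p$ is odd, the remaining part contributes
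\[\tr F(0)\int_{|p|\leq1}\frac{z\,\dd p}{|p|^2-z^2}=\big(-2\pi z\log(-iz)+O(r^3)\big)\tr F(0).\]
The form $\tr F(0)$ has finite rank. So Hypothesis \ref{hyp:threshold} holds with $Y=0$. Now (b), (c) and (d) follow from Theorems \ref{thm:main}, \ref{thm:exist} and \ref{thm:zero}.

Let $n=1$. The kernel of $R_0(z)$ is $\frac i2(1+\gamma_1\sgn(y-y'))e^{iz|y-y'|}$. So $T(z)$ converges in $\Sch^2$, and $Y$ has the kernel $\frac12\langle y\rangle^{-s}\langle y'\rangle^{-s}$. If $v=-T_+Jv$, then \eqref{eq:closed} gives $\int GJv\,\dd y=0$. Hence
\[\psi(y):=-\frac i2\gamma_1\int\sgn(y-y')(GJv)(y')\,\dd y'\]
tends to zero at infinity, and satisfies $v=G\psi$ and $(A_0+V)\psi=0$. Since $V(x,\cdot)$ is integrable, Gronwall's inequality gives $\psi=0$. So Theorem \ref{thm:main} yields (a).
\end{proof}

\begin{rem}
Let $n=1$ and $\gamma_1=-1$, so that $A_0=i\p_y$. On $\ran Y\cong\C^\ell$, formula \eqref{eq:S} reads $S_Jc=\psi(-\infty)$, where $\psi'=iV\psi$ and $\psi(+\infty)=c$. Thus $S_J$ is the inverse of the evolution operator $U^V$ of \cite{F2}, and (a) becomes F\"urst's formula
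\[\ind_WD_V=(2\pi i)^{-k-1}\frac{k!}{d!}\int_{\R^d}\tr\big((U^V)^{-1}\dd U^V\big)^d.\]
\end{rem}

For $d=1$ and perturbations of finite rank, $\ind_W(D-\mu)$ exists for almost every $\mu$, whatever $A_0$ is. Our last result shows that this fails for $d=3$. Since Hypothesis \ref{hyp:lap} holds at almost every energy, it also shows that neither the non-resonance condition in Theorem \ref{thm:main} nor the expansion in Theorem \ref{thm:exist} can simply be omitted.

\begin{thm}\label{thm:counter}
Let $d=3$, $K=\C^2$ and $J_\infty(\theta)=\sum_j\theta_j\sigma_j$, with the Pauli matrices $\sigma_j$. There are a bounded operator $A_0$ with pure point spectrum, and $G$ and $J$ satisfying Hypothesis \ref{hyp:callias}, such that $\ind_W(D-\mu)$ does not exist for all $\mu$ in a set of positive Lebesgue measure.
\end{thm}

\begin{proof}
Let $\nu_1,\nu_2$ be finite atomic measures with compact support, to be chosen below. Let $A_0$ be multiplication by $\lambda$ in $L^2(\nu_1)\oplus L^2(\nu_2)$, and $G(f_1,f_2):=(\int f_1\dd\nu_1,\int f_2\dd\nu_2)$. Let $J$ be smooth and equal to $J_\infty(x/|x|)$ for $|x|\geq1$. For the model operator $A_0-\mu$ we have $T(ir)=\operatorname{diag}(w_1,w_2)$, where
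\[w_j:=\int\frac{\dd\nu_j(\lambda)}{\lambda-\mu-ir},\qquad y_j:=\Im w_j>0.\]

\emph{Step 1: a necessary condition.} Use Lemma \ref{lem:ball} with $\widehat J=\sum_jx_j\sigma_j$. The Laplace transform computed after \eqref{eq:contour} gives
\[\frac{r^3}{\Gamma(3/2)}\int_0^\infty e^{-tr^2}t^{1/2}I(t)\,\dd t=\kappa_3\int_\Ball\tr\big(\dd\widehat J\,Y_{\widehat J}(ir)\big)^3.\]
If $I(t)$ converges, so does the left side as $r\searrow0$. For a Hermitian $2\times2$ matrix $\rho$ we have
\[\tr(\dd\widehat J\rho)^3=6i\det\rho\,\tr\rho\ \dd x^1\wedge\dd x^2\wedge\dd x^3,\]
as one checks for diagonal $\rho$, which suffices by rotation invariance. We insert \eqref{eq:YJ}. It follows that if $\ind_W(D-\mu)$ exists, then
\[v(r):=\int_\Ball\frac{y_1y_2(p_1y_1+p_2y_2)}{|q|^4}\,\dd x\]
converges as $r\searrow0$, where
\begin{align*}
q&:=\det(1+T\widehat J)=1+(w_1-w_2)x_3-w_1w_2|x|^2,\\
p_1&:=|1-w_2x_3|^2+|w_2|^2(x_1^2+x_2^2),\\
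p_2&:=|1+w_1x_3|^2+|w_1|^2(x_1^2+x_2^2).
\end{align*}

\emph{Step 2: two estimates.} Suppose that $|w_1|,|w_2-2|\leq\eta$, where $\eta$ is a small absolute constant. Then $\Re q=1-2x_3+O(\eta)$ in $C^1(\Ball)$, and $\Im q=-y_2(x_3+O(\eta))+O(y_1)$. Also $p_1,p_2\leq C$ and $p_2\geq\frac12$.

Let $y_1\leq\eta y_2$. Then $|\Im q|\geq y_2/8$ where $x_3\geq\frac14$, and $|\Re q|\geq\frac14\geq y_2$ elsewhere. Thus $|q|^2\geq c((\Re q)^2+y_2^2)$, and integration in $x_3$ gives
\begin{align}\label{eq:small}
v(r)\leq Cy_1/y_2.
\end{align}
Let instead $y_2/2\leq y_1\leq y_2$. Then $|q|\leq Cy_2$ on the set $\{|\Re q|\leq y_2\}$, whose volume is at least $cy_2$. Hence
\begin{align}\label{eq:large}
v(r)\geq c'>0.
\end{align}

\emph{Step 3: the measures.} For integers $N_l$ let $m_l:=N_l^{-1}\sum_{j=0}^{N_l}\delta_{j/N_l}$ and $r_l:=1/N_l$. For $\mu\in[0,1]$, the Poisson integral $\Im\int(\lambda-\mu-ir)^{-1}\dd m_l$ is at most $6$ if $r\geq r_l$, and at least $\frac45$ if $r=r_l$. With $c_l:=\epsilon2^{-l^2}$, $l\geq1$, put
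\[\nu_1:=\sum_{l\text{ even}}c_lm_l,\qquad\nu_2:=2R\,\delta_R+\sum_lc_lm_l.\]
Here $R>1$ is so large that $|2R/(R-\mu)-2|<\eta/2$ on $[0,1]$.

Choose $N_l$ increasing so fast that the Poisson integral of $2R\delta_R+\sum_{j<l}c_jm_j$ at height $r_l$ is at most $c_l/l$ outside a set of $\mu\in[0,1]$ of measure $2^{-l}$. This is possible because that measure has finite support. The terms with $j>l$ contribute at most $6\sum_{j>l}c_j=o(c_l)$ at this height. By the Borel--Cantelli lemma, for almost every $\mu\in[0,1]$ the ratio $y_1/y_2\leq1$ at $r=r_l$ tends to $1$ along even $l$, and to $0$ along odd $l$.

The boundary values of $w_1$ and $w_2$ exist almost everywhere. By the weak type $(1,1)$ inequality for Cauchy transforms of measures, they satisfy $|w_1|<\eta$ and $|w_2-2|<\eta$ outside a subset of $[0,1]$ of measure $O(\epsilon/\eta)$. Take $\epsilon$ small. For almost every remaining $\mu$, the estimates \eqref{eq:small} and \eqref{eq:large} show that $v(r_l)$ has no limit.
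\end{proof}

\end{document}
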